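# Global optimality in maximum likelihood and matrix decomposition factor analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The statistical theory of factor analysis concerns global minimizers of nonconvex loss functions, but the standard algorithms are only known to approach stationary points. Is the solution that we compute the estimator that we study? We answer this question for any number $m$ of factors, under dimension-free conditions on the eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ of the correlation matrix. When $\lambda_m>3$, every spurious local maximum of the population likelihood has a unique variance of at most $1/(\lambda_m-2)$. No bound below $1/\lambda_m$ is possible. For an arbitrary sample with $\lambda_m\lambda_p^2\ge50\lambda_{m+1}$, the maximum likelihood estimator is unique and proper, and all other local maxima are nearly Heywood cases. Lawley's iteration then finds the estimator at a geometric rate, and EM converges to it from the principal components. Under the same condition, matrix decomposition factor analysis has no spurious local minima, and its algorithm finds the estimator from almost every starting point. The likelihood results extend to weak factors and to samples with more variables than observations.

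## 1. Introduction

Factor analysis describes a $p$-dimensional observation by the model
$$x=\mu+\Lambda f+\epsilon .$$
Here $\Lambda\in\mathbb R^{p\times m}$ with $m<p$, the common factor $f$ has identity covariance, and $\epsilon$ is independent of $f$ with covariance $D=\Psi^2=\mathrm{diag}(d_1,\dots,d_p)$. The modeled covariance is $\Sigma=\Lambda\Lambda^\top+D$. True values are marked by an asterisk.

The classical estimator is maximum likelihood (ML). Its asymptotic theory is due to Anderson and Rubin (1956) for fixed $p$, and to Bai and Li (2012) for large $p$ with pervasive factors. A more recent alternative is matrix decomposition factor analysis (MDFA), due to Kiers (see Sočan, 2003) and de Leeuw (2004). Terada (2024) showed that MDFA minimizes a Bures–Wasserstein distance and deduced its consistency and asymptotic normality.

All of these results concern a global optimum, which may be hard to find. The likelihood can have several modes (Rubin and Thayer, 1982). Algorithms often end in a Heywood case, where some $d_j$ vanishes (Jöreskog, 1967). Even exact fitting is NP-hard when $m$ is part of the input (Tunçel, Vavasis and Xu, 2023).

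The available guarantees are much weaker than global optimality. Wu (1983) and Khamaru and Mazumder (2019) prove stationarity of limit points. Barigozzi and Luciani (2019) compare EM with the quasi-ML estimator asymptotically, and Barigozzi (2023) notes the lack of a proof that EM reaches a global maximum. Dagan, Daskalakis and Kandiros (2022) prove global convergence of EM for one factor with positive loadings, and identify the interior stationary points for latent trees. Other guarantees concern different criteria or algorithms: minimum trace factor analysis (Saunderson et al., 2012), branch and bound (Bertsimas, Copenhaver and Mazumder, 2017), heteroskedastic PCA (Zhang, Cai and Wu, 2022), and low-rank least squares (Ge, Jin and Zheng, 2017). It has thus remained open when the usual ML and MDFA algorithms return their estimators in a model with several factors.

In this paper, we show that a sufficiently sharp drop in the scree plot is enough. Let $\lambda_1\ge\dots\ge\lambda_p>0$ be the eigenvalues of the sample correlation matrix, and suppose that
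$$\lambda_m\lambda_p^2\ \ge\ 50\,\lambda_{m+1}.\tag{1}$$
No model for the data is assumed, and $p$, $m$ and $\lambda_1/\lambda_m$ are otherwise unrestricted. Then:

- The ML estimator is unique and proper, and the classical algorithms compute it. Every other local maximum has some $d_j<2/\lambda_m$.
- The MDFA loss has only one local minimum, which its algorithm finds from almost every start.

The exception for the likelihood cannot be removed, so MDFA has a real computational advantage. For the population likelihood we locate the exception almost exactly. We also treat singular sample covariance matrices and obtain error bounds for weak factors. Proofs are given in the Appendix.

We write $\lambda_k(A)$ for the $k$th largest eigenvalue of $A$, and $\lambda_k=\lambda_k(S)$ for the matrix $S$ being fitted. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|_2$ and $\|\cdot\|_F$. The vector $\Lambda_j$ is the $j$th row of $\Lambda$, and $e_j$ is the $j$th coordinate vector. A solution is *unique* if $\Lambda\Lambda^\top$ and $D$ are unique. A local optimum is *spurious* if it is not global.

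## 2. The estimators and their algorithms

**Maximum likelihood.** By scale equivariance, we take $S$ to be a correlation matrix, which may be singular. For $0\le\varepsilon<1$, we minimize
$$\ell(\Lambda,D)=\log\det\Sigma+\mathrm{tr}(\Sigma^{-1}S)\quad\text{over}\quad\Theta_\varepsilon=\{(\Lambda,D):\min_jd_j\ge\varepsilon,\ \Sigma\succ0\}.$$
The unrestricted problem has $\varepsilon=0$. A positive bound is common both in software and in theory.

For $D\succ0$, put $A=D^{-1/2}\Lambda$ and $M=D^{-1/2}SD^{-1/2}$. Let $\theta_1\ge\dots\ge\theta_p$ be the eigenvalues of $M$, with orthonormal eigenvectors $u_k$. The optimal loading matrix $\Lambda(D)$ for a given $D$ is determined by
$$AA^\top=\sum_{l\le m}(\theta_l-1)_+\,u_lu_l^\top .\tag{2}$$
The classical iteration, which goes back to Lawley (1940), is
$$d_j^+=\max\{\varepsilon,\ 1-|\Lambda_j(D)|^2\}.\tag{3}$$
With $V=(I+A^\top A)^{-1}$ and $H=A^\top MA$, the EM algorithm of Rubin and Thayer (1982) on $\Theta_\varepsilon$ is
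$$\Lambda^+=SD^{-1}\Lambda(I+VH)^{-1},\qquad d_j^+=\max\{\varepsilon,\ 1-(\Lambda^+V\Lambda^\top D^{-1}S)_{jj}\}.\tag{4}$$

**MDFA.** Here $S\succ0$ is a covariance or correlation matrix. Multiplying by a constant, we assume $\max_jS_{jj}=1$. Let $\Phi=[\Lambda,\Psi]$ with $\Psi=\mathrm{diag}(\psi_j)$. As in the MDFA algorithm, no bounds are imposed on $\Phi$. By Terada (2024), the loss is the squared Bures–Wasserstein distance between $S$ and $\Sigma=\Phi\Phi^\top$. It has the following representations (Bhatia, Jain and Lim, 2019):
$$\begin{aligned}\mathcal L(\Phi)&=\mathrm{tr}\,S+\|\Phi\|_F^2-2\|S^{1/2}\Phi\|_{\rm nuc}=\min_{\Gamma\Gamma^\top=S}\|\Gamma-\Phi\|_F^2\\&=\mathrm{tr}\,S+\sup_{T\succ0}\big[\mathrm{tr}\{(I-T)\Sigma\}-\mathrm{tr}(T^{-1}S)\big],\end{aligned}\tag{5}$$
where $\|\cdot\|_{\rm nuc}$ is the nuclear norm.

When $\Sigma\succ0$, let $T=T(\Phi)$ be the positive definite solution of $T\Sigma T=S$. It attains the supremum, $\Gamma=T\Phi$ attains the minimum, and the gradient with respect to $\Sigma$ is $I-T$. The optimal factor scores have sample covariance $T\Phi$ with the data. Hence the alternating algorithm (Algorithm 1 in Terada, 2024) reads
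$$\Lambda^+=T\Lambda,\qquad\psi_j^+=T_{jj}\psi_j.\tag{6}$$

For either loss, a *second-order point* is a point with $\Sigma\succ0$ that satisfies the Karush–Kuhn–Tucker (KKT) conditions in $(\Lambda,D)$ and has a positive semidefinite Hessian with respect to $\Lambda$. Every local minimizer is a second-order point. For MDFA, this uses Lemma A.2(i).

## 3. Global properties of the estimators

### 3.1. Main idea

Let $w_j=1/d_j$, and let $F(w)=\min_\Lambda\ell(\Lambda,D)$ be the profile loss. Put
$$U=[u_1,\dots,u_m],\qquad P=UU^\top,\qquad Q=I-P,\qquad N=Q(M-I)Q.$$

**Proposition 3.1.** *Let $S$ be a correlation matrix with $\lambda_m>1$, and let $D\succ0$.*

*(i) We have $\nabla_\Lambda\ell=0$ and $\nabla_\Lambda^2\ell\succeq0$ if and only if (2) holds for some choice of eigenvectors. In that case $\partial\ell/\partial w_j=1-d_j-|\Lambda_j|^2$. Thus the second-order points with $D\succ0$ are the fixed points of (3), and they satisfy $D\preceq I$.*

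*(ii) If $D\preceq I$, then $\theta_m\ge\lambda_m$, $P_{jj}\le1/(d_j\lambda_m)$ and $d_jN_{jj}=1-d_j-|\Lambda_j(D)|^2$. Moreover,*
$$F(w)=\sum_j(w_j-\log w_j)-G(w),\qquad G(w)=\sum_{l\le m}(\theta_l-1-\log\theta_l).$$

*(iii) If also $\theta_m>\theta_{m+1}$, then for every diagonal matrix $X$,*
$$\frac{d^2}{dt^2}G(w+tXw)\Big|_{t=0}=\|PXP\|_F^2+2\sum_{l\le m<k}\frac{\theta_k(\theta_l-1)}{\theta_l-\theta_k}(u_k^\top Xu_l)^2.\tag{7}$$

These formulas are essentially classical; see Jennrich and Robinson (1969) and Tipping and Bishop (1999). Khamaru and Mazumder (2019) use the representation of $F$ as a difference of convex functions.

Our starting point is that the leverages $P_{jj}$ control (7), and that a large $\lambda_m$ forces them to be small unless some $d_j$ is small. The fitted factor space then cannot absorb a change in $D$. Small leverage of the true factor space is the assumption behind Saunderson et al. (2012) and Zhang, Cai and Wu (2022). Here it is deduced for every competing solution. Separate arguments are needed near the boundary $d_j=0$, and for MDFA, whose loadings cannot be profiled out by (2).

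### 3.2. The population-level likelihood

**Theorem 3.2 (Spurious maxima are nearly Heywood cases).** *Let $S=\Lambda_*\Lambda_*^\top+D_*$ be an $m$-factor correlation matrix with $\lambda_m>3$. If a second-order point of $\ell$ on $\Theta_0$ satisfies*
$$\min_jd_j>\frac1{\lambda_m-2},$$
*then $\Lambda\Lambda^\top=\Lambda_*\Lambda_*^\top$ and $D=D_*$.*

Example 4.1 shows that the threshold cannot be lowered below $1/\lambda_m$. The second-order conditions are preserved under limits. Hence, for fixed $p$, any sequence of sample local maxima whose unique variances stay above a constant exceeding $1/(\lambda_m-2)$ is strongly consistent.

### 3.3. The sample likelihood

We now drop the assumption that $S$ follows the model. Let $S^+$ be its Moore–Penrose inverse, and define the cone
$$\mathcal C=\{v\in\mathrm{range}(S):v^\top S^+v\le2|v|^2/\lambda_m\}.$$
It contains the span of the first $m$ eigenvectors of $S$.

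**Theorem 3.3 (Bounded unique variances).** *Let $S$ be any correlation matrix and let $0<\varepsilon<1$. Suppose that*
$$\lambda_m\ge5\max\{1/\varepsilon,\ \lambda_{m+1}/\varepsilon^2\}.\tag{8}$$

*(i) The global minimizer of $\ell$ on $\Theta_\varepsilon$ is its unique second-order point.*

*(ii) From every start with $\varepsilon I\preceq D\preceq I$, iteration (3) converges to this minimizer. For $t\ge1$,*
$$F(w^{(t)})-\min_{\Theta_\varepsilon}\ell\le2^{-t}p/\varepsilon.$$

*(iii) Start EM at such a $D$ and at any $\Lambda$ of rank $m$ whose column space lies in $\mathcal C$, for example the principal component loadings. Then $(\Lambda\Lambda^\top,D)$ converges to the global minimizer.*

The next result removes the lower bound on $D$.

**Theorem 3.4 (The unrestricted ML estimator).** *Let $S$ be a correlation matrix with $p\ge2m$. Suppose that $0\preceq S_0\preceq S$ and that every principal submatrix of $S_0$ of order $2m$ has smallest eigenvalue at least $a>0$. Put $\rho=\|S_0\|_2/a$, and assume*
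$$\lambda_m\ge50\max\{\lambda_{m+1}/a^2,\ \rho(1+\log\rho)/a\}.\tag{9}$$

*(i) The function $\ell$ has a unique global minimizer on $\Theta_0$. It satisfies $\min_jd_j>a/2$ and equals the minimizer in Theorem 3.3 with $\varepsilon=a/2$.*

*(ii) Every other local minimizer has $\min_jd_j<2\rho/\lambda_m$.*

*(iii) Iteration (3) with $\varepsilon=0$, started at $D=I$, converges to the global minimizer. Its excess loss after $t\ge1$ steps is at most $2^{1-t}p/a$.*

For $S_0=\lambda_pI$, we have $a=\lambda_p$ and $\rho=1$, and (9) reduces to (1). Other choices of $S_0$ cover singular matrices.

### 3.4. Matrix decomposition factor analysis

MDFA needs neither a lower bound on $D$ nor a special starting point.

**Theorem 3.5 (No spurious minima in MDFA).** *Let $S\succ0$ with $\max_jS_{jj}=1$. Assume one of the following:*

*(a) $S$ is an $m$-factor covariance matrix with $\lambda_m\ge12$;*

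*(b) $S$ lies in a sufficiently small neighbourhood of a matrix as in (a);*

*(c) $S$ satisfies (1).*

*Then the global minimizer of $\mathcal L$ is its unique second-order point, and (6) converges to it from Lebesgue-almost every start. In case (c), it satisfies $\min_jd_j>\lambda_p/2$.*

Suppose that $p$ is fixed, $\Sigma_*\succ0$ and $\lambda_m(\Sigma_*)\ge12\max_j(\Sigma_*)_{jj}$. Almost surely, (b) then holds for all large samples. The asymptotic theory of Terada (2024) therefore describes the actual output of the algorithm. Example 4.3 shows that 12 cannot be replaced by 2.

### 3.5. High-dimensional samples

Let $\widehat S_n=n^{-1}\sum_ix_ix_i^\top$ for independent $x_i\sim N(0,\Sigma_*)$. Estimating the mean only replaces $n$ by $n-1$. Assume that $(\Sigma_*)_{jj}\le1$ and $d_{*j}\ge c>0$ for all $j$. Let $\kappa=\lambda_m(\Lambda_*^\top\Lambda_*)$ be the strength of the weakest factor.

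Fix $0<\varepsilon\le c/100$. Let $(\widehat\Lambda,\widehat D)$ be the ML estimator over $\Theta_\varepsilon$ for the sample correlation matrix, returned to the original scale.

**Theorem 3.6 (Weak factors).** *There is a constant $C$, depending only on $c$ and $\varepsilon$, with the following property. If $n\ge C(m+\log p)$ and $\kappa\ge C(1+p/n)$, there is an event $\Omega_n$ of probability at least $1-Ce^{-n/C}$ such that:*

*(i) On $\Omega_n$, condition (8) holds. Moreover,*
$$\mathbb E\Big[1_{\Omega_n}\Big\{\min_{O^\top O=I_m}\|\widehat\Lambda O-\Lambda_*\|_F^2+\|\widehat D-D_*\|_F^2\Big\}\Big]\le C\frac{pm}n.$$

*(ii) If $n\ge2p$, then on $\Omega_n$ condition (1) holds for both the sample correlation matrix and the rescaled sample covariance matrix.*

*(iii) If $n\ge Cm\log p$ and $\kappa\ge C(1+p/n)\log(e+p/n)$, then on $\Omega_n$ the assumptions of Theorem 3.4 hold.*

*In cases (ii) and (iii), $(\widehat\Lambda,\widehat D)$ is the unrestricted ML estimator on $\Omega_n$.*

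The order $pm/n$ is that of least squares with observed factor scores. Bai and Li (2012) assume a fixed $m$, $\kappa\asymp p$, and unique variances estimated within a compact interval. Sundberg and Feldmann (2013) observed that (3) converges quickly and without Heywood cases when $p\gg n$, and conjectured that the large dimension is the reason. Part (iii) proves this behaviour, in particular when $\kappa\asymp p$ is large and $n$ exceeds a large multiple of $m\log p$.

## 4. Examples

Let $R(k,r)$ be the $k\times k$ correlation matrix with constant correlation $r\in(0,1)$, where $k\ge3$. It is a one-factor matrix with largest eigenvalue $1+(k-1)r$.

**Example 4.1 (Sharpness of Theorem 3.2).** Let $m=1$ and $S=\mathrm{diag}\{1,R(k,r)\}$. Take $D=\mathrm{diag}(\delta,1,\dots,1)$ with any $0<\delta<1/\lambda_1$. Near $D$ we have $\theta_1=w_1$, so
$$F(w)=1+\sum_{j\ge2}(w_j-\log w_j).$$
Thus $(\Lambda(D),D)$ is a local minimizer. It fits $\Sigma=I$, so it is spurious.

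**Example 4.2 (Simple structure).** Let $S$ be block diagonal with blocks $R(k_i,r_i)$, $i=1,\dots,m$. Suppose that their largest eigenvalues satisfy $\mu_1\ge\dots\ge\mu_m$ and $\mu_1>\mu_m$. Put $d_j=1$ on the last block and $d_j=1-r_i$ on each other block $i$. Then lower $d_1$ to a small $\delta>0$.

The first block of $M$ is the identity plus a positive semidefinite matrix of rank two. As $\delta\to0$, its first eigenvalue diverges. Its second tends to $\mu_1$, because the covariance of the other variables in the block given the first is $(1-r_1)(I+r_1\mathbf 1\mathbf 1^\top)$. For small $\delta$, the blocks therefore supply $2,1,\dots,1,0$ of the $m$ leading eigenvalues, with a strict gap.

Locally, $F$ is the sum of the blockwise profile losses with these numbers of factors, and each summand is at its global minimum. We obtain a spurious local maximum of the likelihood that misses the weakest factor. If $r_i=1/2$ and $k_i\ge200$, then (1) holds, so MDFA has no spurious minimum for the same $S$.

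**Example 4.3 (Weak factors in MDFA).** Let $m=1$ and $S=\mathrm{diag}\{1,R(3,1/2)\}$, so that $\lambda_1=2$. Write $\Lambda=(s,v^\top)^\top$. At $s=1$, $v=0$ and $D=\mathrm{diag}(0,\frac89I_3)$, we have $T=\mathrm{diag}(1,T_2)$. The matrix $T_2$ has unit diagonal and eigenvalues $3/2,3/4,3/4$. By convexity in $\Sigma$, this point minimizes $\mathcal L$ subject to $v=0$.

Give $T$ an off-diagonal block $z$ in (5) and optimize over $z$ to second order. This bounds half the Hessian in $v$ from below by
$$I-T_2+(\tfrac89I+T_2^{-1})^{-1}\succeq\tfrac17I.$$
Since $\mathcal L$ is even in $v$, the point is a local minimizer. Its loss is positive, so it is spurious.

## 5. Conclusion

A gap in the spectrum, which can be checked from the data, guarantees that the standard algorithms of factor analysis compute the estimators studied in theory. Under this gap, the only spurious maxima of the likelihood are nearly Heywood cases, and MDFA has no spurious minima.

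Apart from Theorem 3.2, the constants are not claimed to be close to sharp, and (1) requires many variables per factor. We have not treated EM from an arbitrary random start, MDFA with a singular $S$, or sparsity constraints on the loadings.

## Appendix A: Proofs

### A.1. Proof of Proposition 3.1

(i) The equation $\nabla_\Lambda\ell=0$ is equivalent to $MA=A(I+A^\top A)$. Rotate $A$ so that its columns $a_l$ are orthogonal. Then $Ma_l=(1+|a_l|^2)a_l$.

For orthogonal columns, the part of $\ell$ that depends on $A$ is
$$\sum_l\Big\{\log(1+|a_l|^2)-\frac{a_l^\top Ma_l}{1+|a_l|^2}\Big\}.$$
Let $v$ be a unit eigenvector of $M$, with eigenvalue $\theta$, that is orthogonal to all the $a_l$. Replacing $a_l$ by $a_l+tv$ changes $\ell$ by $t^2\{1-\theta/(1+|a_l|^2)\}+O(t^4)$. The Hessian condition thus gives $\theta\le1+\min_l|a_l|^2$, which implies (2). Conversely, a minimizer in $\Lambda$ exists and all matrices (2) give the same loss, so they are all minimizers.

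Since $(M-I-AA^\top)A=0$, we have $\Sigma^{-1}(S-\Sigma)\Sigma^{-1}=D^{-1}(S-\Sigma)D^{-1}$. Hence $\partial\ell/\partial w_j=(S-\Sigma)_{jj}$, and the KKT conditions become the fixed-point equations of (3).

(ii) The matrix $M$ has the same eigenvalues as $S^{1/2}D^{-1}S^{1/2}\succeq S$, so $\theta_m\ge\lambda_m$. Also, $\theta_mP_{jj}\le M_{jj}=1/d_j$. The other formulas follow by substituting (2), which gives $N=M-I-AA^\top$.

(iii) The eigenvalues at $w+tXw$ are those of $M+tY$, where $Y=M^{1/2}XM^{1/2}$. Take a smooth $\phi$ equal to $\theta-1-\log\theta$ near $\theta_1,\dots,\theta_m$ and to zero near the other eigenvalues. The second derivative of $\mathrm{tr}\,\phi(M+tY)$ at zero is
$$\sum_{k,l}\frac{\phi'(\theta_k)-\phi'(\theta_l)}{\theta_k-\theta_l}\,\theta_k\theta_l(u_k^\top Xu_l)^2,$$
where the quotient means $\phi''(\theta_k)$ for equal eigenvalues. This is (7). ∎

### A.2. Proofs of the main theorems

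**Proof of Theorem 3.2.** Put $\nu=\lambda_m-2>1$, so that $1\le w_j<\nu$. Stationarity gives $N_{jj}=0$ and $|\Lambda_j|^2=1-d_j$. Let $h=\max_jP_{jj}$.

*Step 1: the leverages are below $1/2$.* We have $(\theta_m-1)P_{jj}\le(AA^\top)_{jj}=w_j-1$. Hence $h<(\nu-1)/(\nu+1)$, and $y:=h/(1-h)$ satisfies $y<(\nu-1)/2$.

Write $M=W+Z$, where $W=D^{-1}D_*$ and $Z\succeq0$ has rank at most $m$. Since $Q_{jj}=(QMQ)_{jj}\ge Q_{jj}^2W_{jj}$, we obtain $W\preceq(1+y)I$. Therefore $\theta_{m+1}\le1+y$ and $I+N\preceq(1+y)I$. The identity $S=\Lambda\Lambda^\top+D^{1/2}(I+N)D^{1/2}$ now gives $\Lambda^\top\Lambda\succeq(\nu+1-y)I$. It follows that
$$\sum_{i\ne j}w_i\Lambda_i\Lambda_i^\top\succeq\Lambda^\top\Lambda-\Lambda_j\Lambda_j^\top\succeq(\nu-y+d_j)I.$$
As $P$ projects onto the columns of $A$, the Sherman–Morrison formula yields
$$\frac{P_{jj}}{1-P_{jj}}=w_j\Lambda_j^\top\Big(\sum_{i\ne j}w_i\Lambda_i\Lambda_i^\top\Big)^{-1}\Lambda_j\le\frac{w_j-1}{\nu-y+d_j}.$$
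Consequently,
$$y\le\frac{\nu-1}{\nu-y+1/\nu}.\tag{10}$$
In particular, $y(\nu-y)<\nu-1$, that is, $(y-1)(\nu-1-y)<0$. The second factor is positive, so $y<1$. Using this in (10) gives $y\le(\nu-1)/(\nu-1+1/\nu)$, and thus
$$1-2h=\frac{1-y}{1+y}\ge\frac1{2\nu^2-2\nu+1}>\frac h{\nu^2}.\tag{11}$$

*Step 2: the fit is exact.* Put $X=I-W$, so that $\|X\|_2\le1$. Then $QZQ=N+QXQ$, and $\langle N,QXQ\rangle=\langle N,X\rangle=0$. Hence $\|QXQ\|_F\le\|QZQ\|_F$.

Next, $QZU=QXU$ and $U^\top ZU\succeq(\theta_m-2)I\succeq\nu I$. Since $Z$ has rank at most $m$,
$$QZQ=QXU(U^\top ZU)^{-1}U^\top XQ.$$
By Lemma A.1,
$$(1-2h)\|X\|_F^2\le\|QZQ\|_F^2\le\nu^{-2}h\|X\|_F^2.$$
Now (11) forces $X=0$. Then $D=D_*$ and $N=QZQ=0$, so $\Sigma=S$. ∎

**Proof of Theorem 3.3.** Let $b=\max\{1,\lambda_{m+1}/\varepsilon\}$, so that $\varepsilon\lambda_m\ge5b$. On the box $\mathcal W=[1,1/\varepsilon]^p$, we have $\theta_m\ge5b$ and $\theta_{m+1}\le b$. The fractions in (7) thus lie in $[0,5b/4]$. Therefore
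$$0\le\frac{d^2}{dt^2}G(w+tXw)\Big|_{t=0}\le\frac{5b}2\|PX\|_F^2\le\frac{5b}{2\varepsilon\lambda_m}\|X\|_F^2\le\frac12\|X\|_F^2.$$
The corresponding derivative of $-\sum_j\log w_j$ is $\|X\|_F^2$. We can now use the relative convexity argument of Lu, Freund and Nesterov (2018).

For $w,w'\in\mathcal W$, define
$$\Delta(w,w')=\sum_j\Big(\frac{w_j}{w_j'}-1-\log\frac{w_j}{w_j'}\Big),\qquad\bar F(w)=F(w')+\langle\nabla F(w'),w-w'\rangle+\Delta(w,w').$$
Integrating the Hessian bounds gives $F\le\bar F\le F+\frac12\Delta(\cdot,w')$ on $\mathcal W$.

Up to a constant, $\bar F(w)=\sum_j\{(1-|\Lambda_j(D')|^2)w_j-\log w_j\}$. Its minimizer $w^+$ on $\mathcal W$ is therefore the update (3) of $w'$. First-order optimality gives $\bar F(w)\ge\bar F(w^+)+\Delta(w,w^+)$ on $\mathcal W$.

The sublevel sets of $\ell$ on $\Theta_\varepsilon$ are compact, so a global minimizer $\widehat w$ exists. It lies in $\mathcal W$ by Proposition 3.1. Combining the inequalities,
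$$F(w^+)-F(\widehat w)+\Delta(\widehat w,w^+)\le\tfrac12\Delta(\widehat w,w').$$
Thus $\widehat w$ is the only fixed point, which proves (i). Iterating and using $\Delta\le p/\varepsilon$ proves (ii).

For (iii), note that the EM iterates satisfy $\varepsilon I\preceq D\preceq I$. Let $0\ne v\in\mathcal C$ and $y=D^{-1}v$. We have $(y^\top v)^2\le(y^\top Sy)(v^\top S^+v)$ and $y^\top v\ge|v|^2$. Hence
$$y^\top Sy\ge\tfrac12\lambda_m\,v^\top D^{-1}v.\tag{12}$$
The right side is at least $\frac12\varepsilon\lambda_m|y|^2\ge2\lambda_{m+1}|y|^2$. The first $m$ eigenvectors of $S$ thus contribute at least half of $y^\top Sy$, and $|Sy|^2\ge\frac12\lambda_my^\top Sy>0$. This means that $SD^{-1}$ maps $\mathcal C\setminus\{0\}$ into itself. By (4), every iterate has rank $m$ and column space in $\mathcal C$.

We next show that the rank cannot drop in the limit. Let $\Gamma=\Lambda^\top S^+\Lambda$. By (12), $H\succeq(\lambda_m/2)^2\Gamma$. After one step, $\Gamma^{-1}$ becomes
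$$(H^{-1/2}+VH^{1/2})(H^{-1/2}+VH^{1/2})^\top.$$
Since $\|VH^{1/2}\|_2^2\le\|M\|_2\|AV\|_2^2\le p/\varepsilon$, the quantity $\gamma=\|\Gamma^{-1}\|_2^{1/2}$ obeys $\gamma^+\le2\gamma/\lambda_m+\sqrt{p/\varepsilon}$. So it stays bounded.

The EM map is continuous and strictly decreases $\ell$ except at its fixed points, which are KKT points. Hence every limit point is a KKT point, with $\Lambda$ of rank $m$ and column space in $\mathcal C$. At such a point, the columns of $A$ span an invariant subspace of $M$. By (12), its eigenvalues are at least $\lambda_m/2>b\ge\theta_{m+1}$. Thus (2) holds, and (i) identifies the limit point. Compactness of the sublevel sets completes the proof. ∎

**Proof of Theorem 3.4.** We have $a\le1\le\rho$. Put $L=1+\log\rho$ and $K=a\lambda_m/\rho\ge50L$. Condition (8) holds with $\varepsilon=a/2$. Let $\widehat F$ be the minimum of $\ell$ on $\Theta_{a/2}$.

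*Step 1: an excluded interval.* Let $0\prec D\preceq I$, $t=\min_id_i$ and $y=t\lambda_m/\rho$. Suppose that $y\ge1$. Using $S\succeq S_0$, $Qe_j=e_j-Pe_j$ and $|Pe_j|^2\le1/(d_j\lambda_m)$, we obtain, for every $j$,
$$d_j(QMQ)_{jj}\ge d_j|S_0^{1/2}D^{-1/2}Qe_j|^2\ge a(1-y^{-1/2})^2.\tag{13}$$
If $d_j=t$, this gives $N_{jj}\ge K(y^{-1/2}-y^{-1})^2-1$. The function $y^{-1/2}-y^{-1}$ is unimodal, so checking endpoints yields
$$N_{jj}>0\quad(2\le y\le K/2),\qquad N_{jj}\ge K/24-1\quad(2\le y\le8).\tag{14}$$

A second-order point has $N_{jj}\le0$ for all $j$. Its smallest unique variance therefore cannot lie in $[2\rho/\lambda_m,a/2]$. It follows that the minimizer on $\Theta_{a/2}$ has $\min_jd_j>a/2$. By Theorem 3.3, it is the only local minimizer on $\Theta_0$ with $\min_jd_j\ge2\rho/\lambda_m$.

If $t\ge a/2$, then $y\ge25$, and (13) gives $1-|\Lambda_j(D)|^2\ge d_j(QMQ)_{jj}>a/2$. So (3), started at $D=I$, is the same for $\varepsilon=0$ and $\varepsilon=a/2$. It remains to prove global optimality and uniqueness on $\Theta_0$.

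*Step 2: a path away from the boundary.* Let $D\succ0$ with $\min_jd_j<a/2$. We move $D$ into $\Theta_{a/2}$ in three stages. Since $F(w')\le\ell(\Lambda(D),D')$, with equality at $D'=D$, the upper right derivative of the continuous function $F$ along a path is at most
$$\sum_j(1-d_j-|\Lambda_j(D)|^2)\,\dot w_j.$$
When $D\preceq I$, this equals $\sum_jd_jN_{jj}\dot w_j$.

First, lower each $d_j>1$ to 1. This does not increase $F$.

Second, suppose that a set $J$ of $2m$ indices has $d_j<a/4$. Decrease these $w_j$ at unit speed until one reaches $4/a$. The positive semidefinite matrix $D^{1/2}QMQD^{1/2}$ differs from $S$ by a matrix of rank $m$, and $S_{JJ}\succeq aI$. Its $J$-block therefore has trace at least $am$. Hence $\sum_{j\in J}d_jN_{jj}\ge am/2$, and $F$ decreases at rate at least $a/2$. After finitely many such moves, the set $J'=\{j:d_j<a/4\}$ has fewer than $2m$ elements.

Third, replace each $d_j$ by $\max\{d_j,t\}$ and let $t$ increase from 0 to $a/2$. The upper right derivative of $F$ is at most $-\sum_{j:d_j\le t}N_{jj}/t$. By (14), every term is negative once $t\ge2\rho/\lambda_m$.

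For $t<2\rho/\lambda_m$, consider an index $j$ with $d_j\le t$, so that $j\in J'$. Put $q=Q_{jj}=|Qe_j|^2$. Splitting $Qe_j$ into its coordinates inside and outside $J'$ gives
$$(QMQ)_{jj}^{1/2}\ge q\sqrt{a/t}-2\sqrt{\rho q}.$$
Thus $N_{jj}\ge0$ if $q\ge9\rho t/a$. Since always $N_{jj}\ge-q$, we conclude that $N_{jj}\ge-\min\{1,9\rho t/a\}$. Index $j$ can therefore raise $F$ by at most
$$\int_0^{a/9}\min\{1,9\rho t/a\}\,\frac{dt}t=L.$$
By (14), the same index later lowers $F$ by at least $(K/24-1)\log4\ge3L/2$. So the third stage decreases $F$ strictly. It decreases $F$ by at least $1/2$ if it begins with some $d_j<2\rho/\lambda_m$.

*Step 3: conclusion.* We have shown that $F>\widehat F$ whenever $0<\min_jd_j<a/2$. Suppose that initially $\min_jd_j<\rho/\lambda_m$. Either the third stage begins with some $d_j<2\rho/\lambda_m$, or the second stage lasts at least $\lambda_m/(2\rho)$ and decreases $F$ by at least $K/4$. In both cases $F\ge\widehat F+1/2$ at the initial point. By continuity, $\ell\ge\widehat F+1/2$ at all points of $\Theta_0$ with singular $D$. ∎

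**Proof of Theorem 3.5.** A global minimizer exists because $\mathcal L$ is coercive. By Lemma A.4, it suffices to prove that the second-order point is unique. We use the notation of Section A.3.

(a) Write $S=\Lambda_*\Lambda_*^\top+D_*$ and take a second-order point. Since $\lambda_{m+1}\le1$, Lemma A.2 gives $\|B\|_2\le2$ and $\Lambda^\top\Lambda\succeq8I$. Also $\Lambda_*^\top\Lambda_*\succeq11I$. Hence $P_{jj}\le1/8$ and $(P_*)_{jj}\le1/11$.

Let $R=B-\Psi$, so that $\mathcal L=\|R\|_F^2$. By (15), $\mathrm{tr}\{(I-T)\Sigma\}=0$ and $(T^{-1})_{jj}\ge1/T_{jj}\ge1$. Hence (5) gives
$$\mathcal L=\mathrm{tr}\{(I-T^{-1})S\}\le\mathrm{tr}\{\Lambda_*^\top(I-T^{-1})\Lambda_*\}\le\|Q\Lambda_*\|_F^2.$$

Next, write $\Lambda_*\Lambda_*^\top-\Lambda\Lambda^\top=X+Y$, where $X=D-D_*$ and $Y=\Psi R^\top+RB^\top$. Then $\|Y\|_F^2\le9\mathcal L$ and $QXQ_*=-QYQ_*$. Lemma A.1 gives
$$\|XP_*\|_F^2\le\tfrac1{11}\|X\|_F^2\le\tfrac8{69}\|YQ_*\|_F^2.$$
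Since $Q\Lambda_*\Lambda_*^\top=Q(X+Y)P_*$, the Cauchy–Schwarz inequality yields
$$11\mathcal L\le\|Q\Lambda_*\Lambda_*^\top\|_F^2\le\Big(\sqrt{\tfrac8{69}}\,\|YQ_*\|_F+\|YP_*\|_F\Big)^2\le\tfrac{77}{69}\cdot9\mathcal L.$$
As $693/69<11$, we get $\mathcal L=0$. Thus $Y=0$, $X=0$ and $T=I$.

(b) At a second-order point, $\mathrm{tr}\,T\le p$. Hence $\Sigma=T^{-1}ST^{-1}\succeq(\lambda_p/p^2)I$, and $\Phi$ is bounded by (16). Let $S$ tend to a matrix as in (a). Any limit of second-order points is then a second-order point for that matrix, and has $T=I$. So $T\to I$ uniformly over all second-order points. By Lemma A.2, we can eventually take $\sigma^2=7$ and $\beta=3$ in Lemma A.3, with $\tau_\pm\to1$. Its condition then holds.

(c) Put $a=\lambda_p\le1$ and $\beta=1+\sqrt{\lambda_{m+1}}$. Condition (1) gives $a\lambda_m\ge50$. Since $\beta^2\le2+2\lambda_{m+1}$, it also gives
$$\beta^2\le0.08\lambda_m,\qquad\beta\le a\lambda_m/25.$$
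By Lemma A.2, every second-order point has $\Lambda^\top\Lambda\succeq\sigma^2I$ with $\sigma^2=0.92\lambda_m\ge46/a$. Thus $P_{jj}\le a/46$, and
$$\psi_j\ge\sqrt a\,(\sqrt{45}-1)/\sqrt{46}>\sqrt{a/2}.$$
Since $T=B\Psi^{-1}$, we can take $\tau_-=\sqrt a$ and $\tau_+=\beta\sqrt{2/a}\le\sqrt a\,\sigma^2/16$ in Lemma A.3. Then $\chi\le0.13+0.30+0.25<1$. ∎

**Proof of Theorem 3.6.** The symbol $\lesssim$ hides constants depending only on $c$ and $\varepsilon$. We use the following bound (Davidson and Szarek, 2001): the singular values of an $n\times k$ standard Gaussian matrix lie within $\sqrt k+t$ of $\sqrt n$, with probability at least $1-2e^{-t^2/2}$.

Write the data matrix as $X_n=F_n\Lambda_*^\top+\mathcal E_n$. Define $\widetilde\Lambda=X_n^\top F_n(nF_n^\top F_n)^{-1/2}$. Then
$$\widehat S_n=\widetilde\Lambda\widetilde\Lambda^\top+S_e,$$
where $nS_e$ is Wishart with $n-m$ degrees of freedom and scale $D_*$. With the stated probability,
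$$c/2\le(\widehat S_n)_{jj}\le2\ \ \text{for all }j,\qquad\|S_e\|_2\le\|\mathcal E_n\|_2^2/n\lesssim1+p/n,\qquad\lambda_m(\widehat S_n)\ge\kappa/2.$$
The correlation matrix therefore has $\lambda_m\ge\kappa/4$ and $\lambda_{m+1}\lesssim1+p/n$. This gives (8).

If $n\ge2p$, we may also require $\lambda_p(\widehat S_n)\ge c/16$, which gives (ii). For (iii), let $S_0$ be $S_e$ standardized by the diagonal of $\widehat S_n$. A union bound over at most $p^{2m}$ submatrices allows $a=c/4$, and then $\rho\lesssim1+p/n$. In both cases $a/2\ge\varepsilon$, which proves the final assertion.

It remains to bound the risk. We have
$$\widetilde\Lambda-\Lambda_*=\Lambda_*\{(F_n^\top F_n/n)^{1/2}-I\}+\mathcal E_n^\top F_n(nF_n^\top F_n)^{-1/2}$$
and $\|\Lambda_*\|_F^2\le p$. Gaussian moment bounds give
$$\mathbb E\|\widetilde\Lambda-\Lambda_*\|_F^2+\mathbb E\|\mathrm{diag}(S_e)-D_*\|_F^2\lesssim\frac{pm}n,\qquad\mathbb E\|S_e-D_*\|_2^2\lesssim\frac pn\Big(1+\frac pn\Big).$$

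Work on $\Omega_n$, where $\widehat D$ and its inverse are bounded. Put
$$A=\widehat D^{-1/2}\widehat\Lambda,\qquad\widetilde A=\widehat D^{-1/2}\widetilde\Lambda,\qquad Y=\widehat D^{-1/2}(S_e-\widehat D)\widehat D^{-1/2}.$$
By (2), $(AA^\top-\widetilde A\widetilde A^\top)U=YU$. For large $C$, we have $A^\top A\succeq(\kappa/8)I$ and $\|Y\|_2\le\kappa/16$.

Rotate $A$ and $\widetilde A$ so that $A_1=U^\top A$ and $\widetilde A_1=U^\top\widetilde A$ are positive definite. Their eigenvalues are at least $\sqrt\kappa/4$, and
$$A_1(A_1-\widetilde A_1)+(A_1-\widetilde A_1)\widetilde A_1=U^\top YU,\qquad Q\widetilde A\widetilde A_1=-QYU.$$
Hence $\delta=\min_O\|\widehat\Lambda O-\widetilde\Lambda\|_F$ satisfies
$$\delta\lesssim\kappa^{-1/2}\|YU\|_F\lesssim\kappa^{-1/2}\big(\sqrt m\,\|S_e-D_*\|_2+\|\widehat D-D_*\|_F\big).$$

By (3), $\widehat d_j$ is the projection of $(S_e)_{jj}+|\widetilde\Lambda_j|^2-|\widehat\Lambda_j|^2$ onto a half-line that contains $d_{*j}$. Both rows have squared norm at most 2, so
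$$\|\widehat D-D_*\|_F\le\|\mathrm{diag}(S_e)-D_*\|_F+2\sqrt2\,\delta.$$
For large $\kappa$, the term $\delta$ can be absorbed. Taking expectations and using $\kappa\ge1+p/n$ proves (i). ∎

### A.3. Some auxiliary lemmas

**Lemma A.1.** *Let $P$ and $P'$ be orthogonal projections whose diagonal entries are at most $h$ and $h'$. For every diagonal $X$,*
$$\|PX\|_F^2\le h\|X\|_F^2,\qquad\|(I-P)X(I-P')\|_F^2\ge(1-h-h')\|X\|_F^2.$$

*Proof.* We have $\|PX\|_F^2=\sum_jP_{jj}X_{jj}^2$ and $\|X\|_F^2\le\|PX\|_F^2+\|XP'\|_F^2+\|(I-P)X(I-P')\|_F^2$. ∎

The remaining lemmas concern MDFA, with $S\succ0$ and $S_{jj}\le1$. We take $\psi_j\ge0$ and put $B=T\Psi$. From now on, $P$ projects onto the columns of $\Lambda$, and $Q=I-P$. The KKT conditions are
$$T\Lambda=\Lambda,\qquad T_{jj}\le1,\qquad(1-T_{jj})d_j=0.\tag{15}$$
They imply
$$TP=PT=P,\qquad S=\Lambda\Lambda^\top+BB^\top,\qquad|\Lambda_j|^2+d_j\le1.\tag{16}$$
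In particular, $P_{jj}\le\sigma^{-2}$ whenever $\Lambda^\top\Lambda\succeq\sigma^2I$.

**Lemma A.2.** *(i) Every local minimizer of $\mathcal L$ has $\Sigma\succ0$.*

*(ii) At a second-order point, $\|B\|_2\le1+\sqrt{\lambda_{m+1}}$ and $\Lambda^\top\Lambda\succeq(\lambda_m-\|B\|_2^2)I$.*

*(iii) At a KKT point, $T\succeq\sqrt{\lambda_p}\,I$ and $\psi_j\ge\{\lambda_p(1-P_{jj})\}^{1/2}-P_{jj}^{1/2}$.*

*Proof.* (i) Suppose that $\Sigma v=0$ and $v_j\ne0$. Then $\psi_j=0$. Changing $\psi_j$ to a small $t>0$ lowers no singular value of $S^{1/2}\Phi$ and creates a new one of order $t$. Since $\|\Phi\|_F^2$ grows only by $t^2$, the loss decreases.

(ii) Let $\beta=\|B\|_2=|Bz|$, and let $s=|\Lambda u|$ be the smallest singular value of $\Lambda$, where $|z|=|u|=1$. Rotate $\Lambda u$ and $Bz$ into each other:
$$\Lambda(t)=\Lambda+\{(\cos t-1)\Lambda u+\sin t\,Bz\}u^\top,\qquad B(t)=B+\{(\cos t-1)Bz-\sin t\,\Lambda u\}z^\top.$$
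This preserves $\Lambda\Lambda^\top+BB^\top=S$. Since $\Lambda^\top(B-\Psi)=0$, (5) gives
$$\mathcal L([\Lambda(t),\Psi])\le\|B(t)-\Psi\|_F^2=\mathcal L(\Phi)+t^2\{s^2-z^\top B^\top(B-\Psi)z\}+O(t^3).$$
The second-order condition therefore implies $s^2\ge\beta^2-\beta$.

We may assume $\beta>1$. For $v\in\mathbb R^m$ and $\xi\in\mathbb R$, the identity $\Lambda^\top B=\Lambda^\top\Psi$ gives
$$\begin{aligned}|\Lambda v+\xi Bz|^2&\ge|\Lambda v|^2-2|\xi||\Lambda v|+\beta^2\xi^2\\&\ge(1-\beta^{-1})|\Lambda v|^2+(\beta^2-\beta)\xi^2\ \ge\ (\beta-1)^2(|v|^2+\xi^2).\end{aligned}$$
As $S\succeq[\Lambda,Bz][\Lambda,Bz]^\top$, we get $\lambda_{m+1}\ge(\beta-1)^2$. The second claim follows from (16) and Weyl's inequality.

(iii) On the range of $P$, we have $T=I$. If $Tv=\tau v$ for a unit vector $v$ with $Pv=0$, then $\lambda_p\le v^\top Sv=\tau^2v^\top Dv\le\tau^2$. This proves the first claim.

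Let $y=T^{-1}e_j$. Then $Py=Pe_j$ and $y_j\ge1/T_{jj}\ge1$, so $|Qy|^2\ge1-P_{jj}$. Finally, $\psi_j=|B^\top y|\ge|B^\top Qy|-|\Psi Pe_j|$ and $|B^\top Qy|^2=(Qy)^\top S(Qy)$. ∎

**Lemma A.3 (Comparison of two KKT points).** *Suppose that two KKT points both satisfy $\Lambda^\top\Lambda\succeq\sigma^2I$ with $\sigma^2>2$, $\|B\|_2\le\beta$, and $0\prec\tau_-I\preceq T\preceq\tau_+I$. Put*
$$c_1=\frac{\tau_+}{\sigma^2\sqrt{\tau_-(1-2/\sigma^2)}},\qquad c_2=\frac\beta\sigma,\qquad c_3=\frac{\sqrt{\tau_+}}\sigma,\qquad\chi=2c_1+c_2+c_3.$$
*If $(1-1/\tau_+)\chi^2<1$, then the two points have the same $\Lambda\Lambda^\top$ and $D$.*

*Proof.* Mark the second point by primes. Put
$$E=T-T',\qquad X=D-D',\qquad r=\|T'^{-1/2}E\Psi\|_F,\qquad r'=\|T^{-1/2}E\Psi'\|_F.$$
By (16),
$$\Lambda'\Lambda'^\top-\Lambda\Lambda^\top=TDT-T'D'T'=TXT'+TDE+ED'T'.\tag{17}$$

Take the inner product of the first equality with $T'^{-1}-T^{-1}$. Using $TT'^{-1}T-T=E+ET'^{-1}E$ and its counterpart, we obtain
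$$\mathrm{tr}\{\Lambda'^\top(I-T^{-1})\Lambda'\}+\mathrm{tr}\{\Lambda^\top(I-T'^{-1})\Lambda\}=r^2+r'^2+\mathrm{tr}(DE)-\mathrm{tr}(D'E).$$
By (15), $\mathrm{tr}(DE)\ge0\ge\mathrm{tr}(D'E)$. Hence
$$r^2+r'^2\le(1-1/\tau_+)(\|Q\Lambda'\|_F^2+\|Q'\Lambda\|_F^2).\tag{18}$$

Next, multiply (17) by $T^{-1}Q$ on the left and by $Q'T'^{-1}$ on the right. This gives $QXQ'=-Q(DET'^{-1}+T^{-1}ED')Q'$. By Lemma A.1,
$$\|X\|_F\le\frac{r+r'}{\sqrt{\tau_-(1-2/\sigma^2)}}.\tag{19}$$

Finally, multiply (17) by $Q$ on the left and by $P'$ on the right:
$$Q\Lambda'\Lambda'^\top=QTXP'+QB\,\Psi ET'^{-1/2}P'+QED'P'.$$
The three terms have Frobenius norms at most $\tau_+\|X\|_F/\sigma$, $\beta r$ and $\sqrt{\tau_+}\,r'$. Therefore
$$\|Q\Lambda'\|_F\le(c_1+c_2)r+(c_1+c_3)r'.$$
The same bound holds for $\|Q'\Lambda\|_F$ with $r$ and $r'$ exchanged. The right side of (18) is thus at most $(1-1/\tau_+)\chi^2(r^2+r'^2)$, which forces $r=r'=0$. Now (19) and (17) give the claim. ∎

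**Lemma A.4 (The MDFA algorithm).** *If all initial $\psi_j$ are nonzero, then (6) converges to a KKT point with $\Sigma\succ0$. For almost every start, the limit is a second-order point.*

*Proof.* The iteration preserves signs and commutes with sign changes of the $\psi_j$. We may therefore work in $\mathcal O=\{\Phi:\psi_j>0\text{ for all }j\}$.

*Step 1: convergence.* We use the Łojasiewicz argument as in Absil, Mahony and Andrews (2005). The function $\|S^{1/2}O-\Phi\|_F^2$ is analytic on the manifold of pairs $(\Phi,O)$ with $OO^\top=I_p$. Iteration (6) minimizes it alternately in $O$ and $\Phi$, and the iterates are bounded.

Put $s_t=\|\Phi^{(t+1)}-\Phi^{(t)}\|_F$ and $\eta_t=\mathcal L(\Phi^{(t)})-\lim_k\mathcal L(\Phi^{(k)})$. Then $\eta_t-\eta_{t+1}\ge s_t^2$. At $\Phi^{(t)}$ and its optimal $O$, the gradient has norm $2s_t$. The Łojasiewicz inequality on a compact set gives $\eta_t^\alpha\le C's_t$ for some $\alpha\in(0,1)$ and all large $t$. Hence $s_t\le C''(\eta_t^{1-\alpha}-\eta_{t+1}^{1-\alpha})$, and the iterates converge.

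By Hadamard's inequality,
$$\frac{\det D^+}{\det D}=\prod_jT_{jj}^2\ge(\det T)^2=\frac{\det S}{\det\Sigma}.$$
If the limiting $\Sigma$ were singular, $\det D$ would diverge. So it is positive definite, and the limit is a fixed point. If $T_{jj}>1$ there, $\psi_j$ would diverge. Thus (15) holds.

*Step 2: preimages of null sets.* We adapt the strategy of Lee et al. (2016) to a map that is not invertible. Iteration (6) is $\Phi\mapsto\nabla g(\Phi)$, where $g(\Phi)=\|S^{1/2}\Phi\|_{\rm nuc}$ is restricted to matrices $[\Lambda,\Psi]$. This function is convex and homogeneous of degree one, and it is analytic where $\Sigma\succ0$. The iteration therefore induces an analytic map $\mathcal A$ on the intersection of $\mathcal O$ with the unit sphere. We claim that its Jacobian determinant is not identically zero.

Let $\dot\Phi$ lie in the kernel of $\nabla^2g(\Phi)$. By convexity, it also lies in the kernel of the Hessian of the unrestricted function, whose gradient is $T\Phi$. Thus $\dot T\Phi+T\dot\Phi=0$, so $\dot\Phi=E\Phi$ with $E=-T^{-1}\dot T$. The last $p$ columns show that $E$ is diagonal. Since $TE$ is symmetric, $E$ commutes with $T$. If $T$ is irreducible, $E$ is therefore scalar.

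In that case, $\nabla^2g(\Phi)$ maps $\Phi^\perp$ onto itself. Also $\langle\nabla g(\Phi),\Phi\rangle=g(\Phi)>0$. Hence the derivative of $\mathcal A$ is invertible at $\Phi$.

Suppose that $T(\Phi)$ were reducible for every $\Phi\in\mathcal O$. By analyticity, a single partition would make all these matrices block diagonal. Taking $\Lambda=0$ shows that $S=TDT$ would be block diagonal. Then every $\Sigma=T^{-1}ST^{-1}$ would be block diagonal too, which is false. This proves the claim. The Jacobian is consequently nonsingular almost everywhere, and preimages of null sets under $\mathcal A$ are null.

*Step 3: saddle points.* Consider a KKT point $\Phi$ that is not a second-order point. Since $\nabla^2\mathcal L=2(I-\nabla^2g)$, the matrix $\nabla^2g(\Phi)$ has an eigenvalue above 1. The map $\mathcal A$ extends analytically to a neighbourhood of its fixed point $\Phi/\|\Phi\|_F$. Its derivative there is $\nabla^2g(\Phi)$ restricted to $\Phi^\perp$.

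Split the tangent space into the eigenspaces with eigenvalues in $[0,1]$ and those with eigenvalues at least $1+5\zeta$, for some $\zeta>0$. Choose a coordinate ball in which the nonlinear part of $\mathcal A$ is $\zeta$-Lipschitz. Take two orbits that stay in this ball, and write their difference as $(v_c,v_u)$ accordingly.

If $|v_u|>|v_c|$, then after one step $|v_u^+|\ge(1+3\zeta)|v_u|>|v_c^+|$. The difference would then grow without bound, which is impossible. So the points whose orbits stay in the ball lie on a Lipschitz graph of positive codimension, which is a null set.

Countably many such balls cover all these fixed points. By Step 2, the starts that converge to any of them form a null set. ∎

## References

Absil, P.-A., Mahony, R. and Andrews, B. (2005). Convergence of the iterates of descent methods for analytic cost functions. *SIAM J. Optim.* **16**.

Anderson, T. W. and Rubin, H. (1956). Statistical inference in factor analysis. *Proc. Third Berkeley Symp.* **5**.

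Bai, J. and Li, K. (2012). Statistical analysis of factor models of high dimension. *Ann. Statist.* **40**.

Barigozzi, M. (2023). Asymptotic equivalence of principal components and quasi maximum likelihood estimators in large approximate factor models. arXiv:2307.09864.

Barigozzi, M. and Luciani, M. (2019). Quasi maximum likelihood estimation and inference of large approximate dynamic factor models via the EM algorithm. arXiv:1910.03821.

Bertsimas, D., Copenhaver, M. S. and Mazumder, R. (2017). Certifiably optimal low rank factor analysis. *J. Mach. Learn. Res.* **18**.

Bhatia, R., Jain, T. and Lim, Y. (2019). On the Bures–Wasserstein distance between positive definite matrices. *Expo. Math.* **37**.

Dagan, Y., Daskalakis, C. and Kandiros, A. V. (2022). EM's convergence in Gaussian latent tree models. arXiv:2211.11904.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces* **1**.

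de Leeuw, J. (2004). Least squares optimal scaling of partially observed linear systems. In *Recent Developments on Structural Equation Models*. Kluwer.

Ge, R., Jin, C. and Zheng, Y. (2017). No spurious local minima in nonconvex low rank problems. *Proc. ICML*.

Jennrich, R. I. and Robinson, S. M. (1969). A Newton–Raphson algorithm for maximum likelihood factor analysis. *Psychometrika* **34**.

Jöreskog, K. G. (1967). Some contributions to maximum likelihood factor analysis. *Psychometrika* **32**.

Khamaru, K. and Mazumder, R. (2019). Computation of the maximum likelihood estimator in low-rank factor analysis. *Math. Program.* **176**.

Lawley, D. N. (1940). The estimation of factor loadings by the method of maximum likelihood. *Proc. Roy. Soc. Edinburgh* **60**.

Lee, J. D., Simchowitz, M., Jordan, M. I. and Recht, B. (2016). Gradient descent only converges to minimizers. *Proc. COLT*.

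Lu, H., Freund, R. M. and Nesterov, Y. (2018). Relatively smooth convex optimization by first-order methods, and applications. *SIAM J. Optim.* **28**.

Rubin, D. B. and Thayer, D. T. (1982). EM algorithms for ML factor analysis. *Psychometrika* **47**.

Saunderson, J., Chandrasekaran, V., Parrilo, P. A. and Willsky, A. S. (2012). Diagonal and low-rank matrix decompositions, correlation matrices, and ellipsoid fitting. *SIAM J. Matrix Anal. Appl.* **33**.

Sočan, G. (2003). *The incremental value of minimum rank factor analysis*. PhD thesis, University of Groningen.

Sundberg, R. and Feldmann, U. (2013). Distribution-free factor analysis: estimation theory and applicability to high-dimensional data. arXiv:1312.7439.

Terada, Y. (2024). Statistical properties of matrix decomposition factor analysis. arXiv:2403.06968.

Tipping, M. E. and Bishop, C. M. (1999). Probabilistic principal component analysis. *J. R. Stat. Soc. B* **61**.

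Tunçel, L., Vavasis, S. A. and Xu, J. (2023). Computational complexity of decomposing a symmetric matrix as a sum of positive semidefinite and diagonal matrices. *Found. Comput. Math.*

Wu, C. F. J. (1983). On the convergence properties of the EM algorithm. *Ann. Statist.* **11**.

Zhang, A. R., Cai, T. T. and Wu, Y. (2022). Heteroskedastic PCA: algorithm, optimality, and applications. *Ann. Statist.* **50**.
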